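\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\hv}{h^\vee}
\newcommand{\ep}{\varepsilon}
\newcommand{\cs}{c^\Lambda_\lambda}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[]{Hecke indefinite series for the $t$-string functions of all affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $t$-string functions of an affine Kac-Moody algebra record Lusztig's $t$-analog of weight multiplicities along $\delta$-strings. For $A_1^{(1)}$ and $0<|t|<1$, Sharma and Viswanath wrote them as constant terms involving a deformed Hecke indefinite modular form. We replace this constant term by an explicit double sum, valid for all complex $t$. More generally, for every affine algebra of rank $l$, twisted or not, and every positive level, we express the $t$-string functions as weighted indefinite theta series of signature $(l,l)$. We show that they are meromorphic in the whole $t$-plane and find their least common denominator. In the untwisted case it is $\prod_i(t^{d_i}q;q)_\infty$, where the $d_i$ are the degrees of the finite Weyl group.
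\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Fix an affine Kac-Moody algebra $\g$ of type $X_{l'}^{(r)}$, with $l+1$ simple roots. As in \cite{kac}, we write $\Delta_+$, $Q$, $W$, $\delta$, $\rho$ for its positive roots, root lattice, Weyl group, null root and Weyl vector, $h$ and $\hv$ for its Coxeter and dual Coxeter numbers, and $(\cdot|\cdot)$ for the normalized invariant form. The $t$-Kostant partition function and Lusztig's $t$-analog of weight multiplicity are given by
\begin{gather*}
\prod_{a\in\Delta_+}(1-te^{-a})^{-\mult a}=\sum_{\beta}K(\beta,t)\,e^{-\beta},\\
m^\Lambda_\lambda(t)=\sum_{w\in W}\sgn(w)\,K\bigl(w(\Lambda+\rho)-\lambda-\rho,\,t\bigr).
\end{gather*}
Let $\Lambda,\lambda$ be dominant integral weights of level $m\geq1$ with $\Lambda-\lambda\in Q$. Put $\e(u)=\exp(2\pi iu)$ and $q^u=\e(u\tau)$, where $\tau$ is a fixed point of the upper half plane. The \emph{$t$-string function} is
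\[
\cs(t,\tau)=q^{s_\Lambda(\lambda)}\sum_{n\in\Z}m^\Lambda_{\lambda-n\delta}(t)\,q^n,\qquad
s_\Lambda(\lambda)=\frac{|\Lambda+\rho|^2}{2(m+\hv)}-\frac{|\lambda|^2}{2m}-\frac{|\rho|^2}{2\hv}.
\]
It does not change when a multiple of $\delta$ is added to $\lambda$, so one may take $\lambda$ maximal. At $t=1$ it is the ordinary string function.

For $\g=A_1^{(1)}$, Kac and Peterson \cite{kp} proved that $\cs(1,\tau)=\theta_L(\tau)\,\eta(\tau)^{-3}$, where $\theta_L$ is a Hecke indefinite modular form. The following extension is the main result of \cite{sv}. We use the notation $(z;q)_k=\prod_{i=0}^{k-1}(1-zq^i)$ and $(z)_\infty=(z;q)_\infty$.

\begin{theorem}[Sharma-Viswanath]\label{svthm}
Let $\g=A_1^{(1)}$ and $0<|t|<1$. Then $\cs(t,\tau)$ is the coefficient of $z^0$, in the annulus $|t|<|z|<|t|^{-1}$, of
\[
\Theta_L(\tau,t,z)\cdot\frac{q^{-1/8}}{(tq)_\infty(tqz)_\infty(tq/z)_\infty}\cdot\sum_{n\in\Z}t^{|n|}z^n .
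\]
Here $\Theta_L$ is obtained by multiplying each term of $\theta_L$ by an explicit monomial in $t$ and $z$.
\end{theorem}

We improve this in three ways. We evaluate the constant term (Theorem \ref{rankone}), pass from $A_1^{(1)}$ to all affine algebras (Theorem \ref{mainthm}), and pass from the unit disc to all complex $t$, with a sharp bound on the poles (Theorem \ref{polethm}).

\subsection{}
First let $\g=A_1^{(1)}$, and set $\mathsf A=(\Lambda+\rho|\alpha_1)$, $\mathsf B=(\lambda|\alpha_1)$. Define $\chi(\nu)=\pm1$ if $\nu\equiv\pm\mathsf A \pmod{2m+4}$, and $\chi(\nu)=0$ otherwise. With $\nu=2n+\mathsf B+1$ and $j^*=\max(j,-j-1)$, let
\[
\Theta^\Lambda_\lambda(t,\tau)=\Bigl(\sum_{n,j\geq0}-\sum_{n,j<0}\Bigr)(-1)^j\chi(\nu)\;t^{|n|}\,\frac{(t^2q;q)_{j^*}}{(q;q)_{j^*}}\;
q^{\frac{(\nu+(m+2)j)^2}{4(m+2)}-\frac{(\mathsf B+mj)^2}{4m}} .
\]

\begin{theorem}\label{rankone}
The series $\Theta^\Lambda_\lambda$ is an entire function of $t$, and
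\[
\cs(t,\tau)=\frac{q^{-1/8}\;\Theta^\Lambda_\lambda(t,\tau)}{(q)_\infty\,(tq)_\infty\,(t^2q)_\infty}.
\]
\end{theorem}

By \cite[\S3]{sv}, the pairs $(n,j)$ that contribute correspond to the terms of $\theta_L$. So $\Theta^\Lambda_\lambda$ is Hecke's series with the weight $t^{|n|}(t^2q;q)_{j^*}/(q;q)_{j^*}$ inserted. At $t=1$ this weight is $1$, and the Kac-Peterson formula is recovered term by term.

It is noted in \cite[\S1.5]{sv} that Theorem \ref{svthm} deforms the Kac-Peterson product identities only as constant term identities. Theorem \ref{rankone} makes them explicit. For example:

\begin{corollary}\label{cor}
For all $t\in\C$ and $\lambda=\Lambda$, the series $\Theta^\Lambda_\Lambda(t,\tau)$ equals
\begin{align*}
&q^{1/12}(q)_\infty(tq)_\infty &&\text{if }\Lambda=\Lambda_0,\\
&q^{1/8}(q)_\infty(t^2q^2;q^2)_\infty &&\text{if }\Lambda=\Lambda_0+\Lambda_1,\\
&\tfrac12\,q^{5/48}(q)_\infty(t^2q^2;q^2)_\infty\bigl[(tq^{1/2})_\infty+(-tq^{1/2})_\infty\bigr] &&\text{if }\Lambda=3\Lambda_0+\Lambda_1.
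\end{align*}
\end{corollary}

\subsection{}\label{defs}
Now let $\g$ be arbitrary, and let $V$ be the real span of $\alpha_1,\dots,\alpha_l$. A weight of level $k$ is written $\mu=\bar\mu+k\Lambda_0+n(\mu)\delta$ with $\bar\mu\in V$. Let $\bar Q$ be the projection of $Q$ to $V$, and let $\Psi$ be the projection of the set of real roots. The set $\Psi$ is finite and symmetric, and it generates $\bar Q$. Put $T=V_\C/\bar Q^*$, where $\bar Q^*$ is the dual lattice.

The letter $\sigma$ will denote a basis of $V$ contained in $\Psi$. We make two generic choices:
\begin{itemize}
\item a vector $\eta\in\bar Q$ lying on no hyperplane spanned by elements of $\Psi$;
\item a function $\phi:\Psi\to\R$ such that $\phi(\alpha)\neq\sum_{\beta\in\sigma}c_\beta\phi(\beta)$ whenever $\alpha=\sum_{\beta\in\sigma}c_\beta\beta$ lies in $\Psi\setminus\sigma$.
\end{itemize}
Set $\phi(0)=0$ and $t_\alpha=t\exp(\ep\phi(\alpha))$, where $\ep$ is a small parameter. Attach to $\sigma$ the sets
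\begin{align*}
C_\sigma&=\{\mu\in V:\ \mu+u\eta\in\textstyle\sum_{\alpha\in\sigma}\R_{\geq0}\,\alpha\text{ for all small }u>0\},\\
\Gamma_\sigma&=\{\gamma\in V:\ \alpha+(\alpha|\gamma)\delta\in\Delta_+\text{ for all }\alpha\in\sigma\},\\
\Xi_\sigma&=\{\xi\in T:\ \e((\alpha|\xi))=t_\alpha\text{ for all }\alpha\in\sigma\}.
\end{align*}
The last has $[\bar Q:\Z\sigma]$ elements. For $\gamma\in\Gamma_\sigma$ and $\xi\in\Xi_\sigma$, let
\[
R^\sigma(\xi,\gamma)=\sideset{}{'}\prod_{a\in\Delta_+}\Bigl(1-t_{\bar a}\,\e(-(\bar a|\xi))\,q^{\,n(a)-(\bar a|\gamma)}\Bigr)^{\mult a},
\]
where the prime omits the $l$ vanishing factors indexed by $\alpha+(\alpha|\gamma)\delta$, $\alpha\in\sigma$.

On $V\oplus V$ consider the quadratic form of signature $(l,l)$
\[
N(x,y)=(m+\hv)|x|^2-m|y|^2 .
\]
Put $\beta_w=w(\Lambda+\rho)-\lambda-\rho$, and let $L_\sigma$ be the set of vectors
\[
v=\Bigl(\frac{\overline{w(\Lambda+\rho)}}{m+\hv}+\gamma,\ \frac{\bar\lambda}{m}+\gamma\Bigr)
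\qquad(w\in W,\ \bar\beta_w\in C_\sigma,\ \gamma\in\Gamma_\sigma).
\]
This is the part of finitely many lattice cosets that lies in a translated simplicial cone. The vector $v$ determines $w$ and $\gamma$, so we may define $\sign(v)=\sgn(w)$ and
\begin{equation}\label{omega}
\Omega_\sigma(v,t)=[\ep^0]\ \frac{q^{-|\bar\rho+\hv\gamma|^2/2\hv}}{|\Xi_\sigma|}\sum_{\xi\in\Xi_\sigma}\frac{\e((\bar\beta_w|\xi))}{R^\sigma(\xi,\gamma)} .
\end{equation}
Here $[\ep^0]$ is the Laurent coefficient at $\ep=0$. The pole there has order at most $|\Psi|-l$, since at most one factor vanishes for each $\alpha\in\Psi\setminus\sigma$.

\begin{theorem}\label{mainthm}
For every affine algebra $\g$, all $\Lambda,\lambda$ as above, and $0<|t|<|q|^{-1/h}$,
\begin{equation}\label{maineq}
\cs(t,\tau)=\sum_\sigma\ \sum_{v\in L_\sigma}\sign(v)\;q^{N(v)/2}\;\Omega_\sigma(v,t).
\end{equation}
For some $C$ we have $N(v)\geq|v|^2/C-C$ and $|\Omega_\sigma(v,t)|\leq C^{1+|v|}$ on $L_\sigma$. The series also converges for all $t$ outside a discrete subset of $\C^*$, and gives the analytic continuation of $\cs$ there.
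\end{theorem}

The range includes $t=1$. The weights have the same form as in rank one. Indeed,
\[
(zq^{-j})_\infty=(-z)^jq^{-j(j+1)/2}(q/z;q)_j\,(z)_\infty ,
\]
so as $\gamma$ moves in a coset of the translation lattice of $W$, the Gaussian in \eqref{omega} cancels. Each summand becomes a fixed infinite product, times an exponential, times a ratio of finite $q$-shifted factorials.

\subsection{}
Individual terms of \eqref{maineq} have many poles in $t$, most of which cancel. To describe those that remain, let $\s$ be the simple Lie algebra of type $X_{l'}$ and $\vartheta$ its diagram automorphism of order $r$. Choose basic invariants $P_1,\dots,P_{l'}$ of $\s$, homogeneous of degrees $d_i$, with $P_i\circ\vartheta=\e(\kappa_i/r)P_i$. Set
\[
D(t)=\prod_{i=1}^{l'}\ \prod_{\substack{j\geq1\\ j\equiv\kappa_i\ (r)}}(1-t^{d_i}q^j).
\]
For untwisted $\g$ this is $\prod_i(t^{d_i}q)_\infty$.

\begin{theorem}\label{polethm}
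For every affine algebra and all $\Lambda,\lambda$, the product $D(t)\,\cs(t,\tau)$ extends to an entire function of $t$. Conversely, if $t_*$ is a zero of $D$ of order $\varrho$, then some $\cs$ has a pole of order exactly $\varrho$ at $t_*$.
\end{theorem}

Theorems \ref{rankone} and \ref{mainthm} are proved in sections \ref{sec2} and \ref{sec3}, and Theorem \ref{polethm} in section \ref{sec4}.

\subsection{}
Product formulas for $t$-string functions are known at level one in types $ADE$, where $\cs$ is a power of $q$ divided by $D$ \cite{vis1}, and in the twisted types \cite{sv2}. They rest on Cherednik's constant term identity \cite{cher}; see also \cite{fgt}. For $A_1^{(1)}$, level $2$ and part of level $4$ are computed in \cite{vis2}. Double sums for the case $t=1$ are studied in \cite{mps}.

The tools used here are classical. Lemma \ref{brion} is a vector partition formula of the kind found in \cite{bv,szv}. Lemma \ref{local} applies the collapsing method of Kempf and Hesselink \cite{kempf,hess} to Vinberg's graded Lie algebras \cite{vin}. The use of Kostant's slice in Lemma \ref{slice} is as in \cite{pan}.

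Three limitations should be stated. First, in higher rank the weights \eqref{omega} involve a bounded number of derivatives in $\ep$. For generic $t$ none is needed in types $A_1^{(1)}$, $A_2^{(2)}$, $A_2^{(1)}$. In general they account for polynomial factors that really occur: in type $A_3$, the lowest coefficient of $K(n(\alpha_1+2\alpha_2+\alpha_3),t)$ is $n+1$. Second, the sharpness in Theorem \ref{polethm} concerns the family of all $\cs$, and a single one may have fewer poles. Third, we make no claim of modularity for $t\neq1$.

\section{Preliminary Lemmas}\label{sec2}

\subsection{}
For $\beta\in\bar Q+\R\delta$, view $e^\beta$ as the function $x\mapsto\e((\bar\beta|x))\,q^{-n(\beta)}$ on $T$. Laurent polynomials are finite linear combinations of these functions. For a multiset $F\subset\Delta_+$, put
\[
R_F=\prod_{a\in F}(1-t_{\bar a}e^{-a}),\qquad K^F_\beta=\ct(e^\beta/R_F).
\]
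Here $1/R_F$ is expanded in the $e^{-a}$, and $\ct$ takes the part independent of $x$. Roots are always counted with multiplicity, and we drop $F$ from the notation when $F=\Delta_+$. Let $F_n$ be the set of positive roots with $n(a)\leq n$. We always take $n$ so large that every $\alpha\in\Psi$ is the projection of a root in $F_n$.

Choose $x_0$ with $|e^{-\alpha_i}(x_0)|=|q|^{1/h}$ for $0\leq i\leq l$. If all $|t_\alpha|<|q|^{-1/h}$, the expansions converge absolutely on the compact torus $x_0+V/\bar Q^*$, and $\ct$ is the mean value over this torus. In that range $K^F_\beta$ is therefore holomorphic in $(t,\ep)$, and $K^{F_n}_\beta\to K_\beta$ as $n\to\infty$.

The series $A=\sum_w\sgn(w)e^{\beta_w}$ is entire on $T$, because $-n(\beta_w)$ grows quadratically in $\bar\beta_w$. At $\ep=0$ the definitions give
\begin{equation}\label{cform}
q^{-s_\Lambda(\lambda)}\cs=\ct(A/R)=\sum_{w\in W}\sgn(w)\,K_{\beta_w}.
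\end{equation}

By \cite[Prop.~6.3]{kac}, the positive roots projecting to $\alpha\in\Psi$ are $\alpha+(n_\alpha+r_\alpha j)\delta$, $j\geq0$, where $n_\alpha\in\frac12\N$ and $r_\alpha\in\{1,2,3\}$. We will need the identity
\begin{equation}\label{killing}
\sum_{\alpha\in\Psi,\ (\alpha|\gamma)>0}(\alpha|\gamma)^2/r_\alpha=\hv|\gamma|^2\qquad(\gamma\in V).
\end{equation}
Both sides are quadratic forms, so it suffices to treat $\gamma$ for which the translation $w$ by $-\gamma$ lies in $W$. Then $\rho-w\rho$ projects to $\hv\gamma$. It is also the sum of the roots in $\Delta_+\cap w(-\Delta_+)$. Of these, $(\alpha|\gamma)/r_\alpha$ lie over each $\alpha$ with $(\alpha|\gamma)>0$, and there are no others. Pairing with $\gamma$ gives \eqref{killing}.

\subsection{}
Fix an integer $d\geq1$ that clears the denominators of all the numbers $n(a)$, all $(\alpha|\gamma)$ with $\alpha\in\Psi$ and $\gamma\in\Gamma_\sigma$, and all the coefficients $c_\beta$ of \S\ref{defs}. For $\alpha=\sum c_\beta\beta\in\Psi\setminus\sigma$ and $\xi\in\Xi_\sigma$, the number $z=t_\alpha\e(-(\alpha|\xi))$ satisfies
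\[
z^d=t^{\,d(1-\sum c_\beta)}\exp\Bigl(d\ep\bigl(\phi(\alpha)-\textstyle\sum c_\beta\phi(\beta)\bigr)\Bigr).
\]
Call $(t,\ep)$ \emph{generic} if $t\neq0$, if $tq^j\neq1$ for $j\geq1$, and if none of these numbers $z^d$ lies in $q^\Z$. Then no $R^\sigma(\xi,\gamma)$ vanishes.

By the choice of $\phi$, if $0<|t|<|q|^{-1/h}$ then $(t,\ep)$ is generic for all small $\ep\neq0$. Let $d'$ be a positive common multiple of the nonzero integers $d(1-\sum c_\beta)$, and let $\mathcal E=\{t:t^{d'}\in q^\Z\}$. This is a discrete subset of $\C^*$. For $t$ in a compact subset of $\C^*\setminus\mathcal E$, the pair $(t,\ep)$ is generic for all $\ep$ in a fixed punctured disc.

Let $\Gamma^F_\sigma$ be the set of $\gamma\in\Gamma_\sigma$ with $\alpha+(\alpha|\gamma)\delta\in F$ for all $\alpha\in\sigma$. Let $R^\sigma_F$ be the part of the product $R^\sigma$ indexed by $F$.

\begin{lemma}\label{brion}
Let $F=F_n$, and let $(t,\ep)$ be generic with all $|t_\alpha|<|q|^{-1/h}$. Then
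\begin{equation}\label{kform}
K^F_\beta=\sum_{\sigma:\ \bar\beta\in C_\sigma}\ \sum_{\gamma\in\Gamma^F_\sigma}\frac1{|\Xi_\sigma|}\sum_{\xi\in\Xi_\sigma}\frac{e^\beta(\xi+\tau\gamma)}{R^\sigma_F(\xi,\gamma)} .
\end{equation}
\end{lemma}

\begin{proof}
The imaginary roots give the same factor on both sides, so we remove them from $F$. We may also assume $\beta=\bar\beta$. With $y_a=t_{\bar a}q^{n(a)}$, the left side is $\sum\prod_ay_a^{k_a}$, summed over $k\in\N^F$ with $\sum k_a\bar a=\beta$.

Since $\Psi$ is symmetric, we can write $\eta=\sum_{a\in F}b_a\bar a$ with rational $b_a>0$. For small rational $u>0$, the $k$ in our sum are exactly the integer points of
\[
\Pi=\{k\in\R^F:\ \textstyle\sum k_a\bar a=\beta,\ k_a\geq-ub_a\}.
\]
The vector $\beta+u\eta$ lies on no hyperplane spanned by elements of $\Psi$. Hence $\Pi$ is simple, and its vertices correspond to the subsets $I\subset F$ that project bijectively onto a basis $\sigma$ with $\beta\in C_\sigma$. These subsets are $I=\{\alpha+(\alpha|\gamma)\delta:\alpha\in\sigma\}$ with $\gamma\in\Gamma^F_\sigma$.

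We apply Brion's theorem \cite[Ch.~VIII]{barv}: for a rational polyhedron containing no line, the generating function of its lattice points is, as a rational function, the sum of those of the tangent cones at its vertices. The integer points of the tangent cone at $I$ are the solutions $k\in\Z^F$ of $\sum k_a\bar a=\beta$ with $k_a\geq0$ for $a\notin I$.

The points $\xi+\tau\gamma$, $\xi\in\Xi_\sigma$, form a coset of the group dual to $\bar Q/\Z\sigma$. So the mean of $e^\mu$ over them is $\prod_{a\in I}y_a^{k_a}$ if $\mu=\sum_{a\in I}k_a\bar a$ with integers $k_a$, and is zero for all other $\mu\in\bar Q$. Take $\mu=\beta-\sum_{a\notin I}k_a\bar a$ and sum the geometric series in the $k_a$, $a\notin I$. This gives the $(\sigma,\gamma)$ term of \eqref{kform}. Genericity allows us to specialize the resulting identity of rational functions to the given $y_a$.
\end{proof}

\subsection{}
To pass to the limit $n\to\infty$, we need bounds that do not depend on $F$.

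\begin{lemma}\label{est}
On a compact set of generic $(t,\ep)$ there is a constant $C$, independent of $F=F_n$, of $\gamma\in\Gamma_\sigma^F$ and of $\xi$, such that
\[
|R_F^\sigma(\xi,\gamma)|^{-1}\leq C^{1+|\gamma|}|q|^{|\gamma|^2/C},\qquad
|R^\sigma(\xi,\gamma)|^{-1}\leq C^{1+|\gamma|}|q|^{\hv|\gamma|^2/2}.
\]
\end{lemma}

\begin{proof}
The imaginary factors are uniformly bounded below. The factors lying over $\alpha\in\Psi$ form a block $\prod_\nu(1-zq^\nu)$, where $\nu$ runs over an initial segment of $n_\alpha-(\alpha|\gamma)+r_\alpha\N\subset d^{-1}\Z$. If $\alpha\notin\sigma$, then $z$ stays in a compact subset of $\C^*$ on which no $1-zq^\nu$ with $\nu\in d^{-1}\Z$ vanishes. If $\alpha\in\sigma$, then $z=1$ and $\nu\in r_\alpha\Z\setminus\{0\}$. In both cases
\[
\prod_\nu\max\bigl(1,|1-zq^\nu|^{-1}\bigr)\leq C,\qquad |1-zq^\nu|^{-1}\leq C|q|^{-\nu}\quad(\nu<0).
\]
Thus the reciprocal of every block is bounded. If $(\alpha|\gamma)>0$ and the block contains all the negative $\nu$ of its progression, its reciprocal is at most $C^{1+|\gamma|}|q|^{(\alpha|\gamma)^2/2r_\alpha}$.

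In $R_F^\sigma$ the blocks with $\alpha\in\sigma$ contain all their negative $\nu$. Since $\sigma$ is a basis, this gives the first bound. In $R^\sigma$ all blocks do, and \eqref{killing} gives the second.
\end{proof}

\begin{lemma}\label{klemma}
Formula \eqref{kform} also holds for $F=\Delta_+$. For $F=F_n$ or $\Delta_+$, the function $K_\beta^F|_{\ep=0}$ is obtained by applying $[\ep^0]$ to each $(\sigma,\gamma)$ term. It continues holomorphically to $\C^*\setminus\mathcal E$, and on each compact subset of this set
\begin{equation}\label{kbound}
|K^F_\beta|\leq C^{1+|\beta|}\qquad(\beta\in\bar Q,\ \ep=0),
\end{equation}
with $C$ independent of $F$ and $\beta$.
\end{lemma}

\begin{proof}
If $\bar\beta\in C_\sigma$ and $\gamma\in\Gamma_\sigma$, then $(\bar\beta|\gamma)\geq0$. Hence $|e^{\bar\beta}(\xi+\tau\gamma)|\leq C^{|\bar\beta|}$. By Lemma \ref{est}, the right side of \eqref{kform} converges uniformly in $F$ and on compact sets of generic parameters. Dominated convergence gives the case $F=\Delta_+$.

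The left side is holomorphic at $\ep=0$, so its value there is its mean over a small circle in $\ep$. This mean may be taken term by term. The resulting series is holomorphic on $\C^*\setminus\mathcal E$, and the same estimates give \eqref{kbound}.
\end{proof}

\section{The indefinite quadratic form}\label{sec3}

\subsection{}
Put $k=m+\hv$ and $\nu=\overline{w(\Lambda+\rho)}$. A weight $\mu$ of level $k'$ has norm $|\bar\mu|^2+2k'n(\mu)$, and $W$ preserves norms. Therefore
\[
s_\Lambda(\lambda)-n(\beta_w)=\frac{|\nu|^2}{2k}-\frac{|\bar\lambda|^2}{2m}-\frac{|\bar\rho|^2}{2\hv}.
\]
Add $(\bar\beta_w|\gamma)=(\nu-\bar\lambda-\bar\rho\,|\,\gamma)$ and complete the three squares. The terms in $|\gamma|^2$ cancel because $k=m+\hv$. With $v$ as in \S\ref{defs}, we obtain
\begin{equation}\label{square}
q^{s_\Lambda(\lambda)}\,e^{\beta_w}(\xi+\tau\gamma)=q^{N(v)/2}\;q^{-|\bar\rho+\hv\gamma|^2/2\hv}\;\e((\bar\beta_w|\xi)).
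\end{equation}
On $L_\sigma$, the norm $|v|$ is comparable to $|\bar\beta_w|+|\gamma|$ up to an additive constant, and
\[
N(v)=|\bar\beta_w|^2/k+2(\bar\beta_w|\gamma)+\hv|\gamma|^2+O(1+|v|).
\]
As $(\bar\beta_w|\gamma)\geq0$, this gives $N(v)\geq|v|^2/C-C$. The second bound of Lemma \ref{est}, applied on a small circle in $\ep$, gives $|\Omega_\sigma(v,t)|\leq C^{1+|v|}$. This holds for each $0<|t|<|q|^{-1/h}$, and locally uniformly on $\C^*\setminus\mathcal E$.

Now insert Lemma \ref{klemma} into \eqref{cform} and use \eqref{square}. The two bounds justify the rearrangement, and Theorem \ref{mainthm} follows. \qed

\subsection{}
Let $\g=A_1^{(1)}$, $\alpha=\alpha_1$ and $\eta=\alpha$. For $t\notin\mathcal E$ the pair $(t,0)$ is generic, so we may set $\ep=0$ in \eqref{kform}. Take $\beta=n\alpha$.

If $n\geq0$, only $\sigma=\{\alpha\}$ contributes, and the points $\xi+\tau\gamma$ are given by $e^\alpha=tq^j$ with $j\geq0$. If $n<0$, only $\sigma=\{-\alpha\}$ contributes, and they are given by $e^\alpha=t^{-1}q^{j}$ with $j<0$. In both cases $e^\beta=t^{|n|}q^{nj}$ at this point, and
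\begin{align*}
R^\sigma&=(tq)_\infty\,(q^{-j^*};q)_{j^*}\,(q)_\infty\,(t^2q^{j^*+1})_\infty\\
&=(-1)^{j^*}q^{-j(j+1)/2}\,\frac{(q;q)_{j^*}}{(t^2q;q)_{j^*}}\;(q)_\infty(tq)_\infty(t^2q)_\infty .
\end{align*}
Note that $(-1)^{j^*}=-(-1)^j$ when $j<0$.

As $w$ runs over $W$, the integer $\nu=(w(\Lambda+\rho)|\alpha)$ runs once over the support of $\chi$. Moreover $\sgn(w)=\chi(\nu)$, and $\bar\beta_w=n\alpha$ with $\nu=2n+\mathsf B+1$. The total exponent of $q$ in the $(n,j)$ term of \eqref{cform} is
\[
\frac{\nu^2}{4(m+2)}-\frac{\mathsf B^2}{4m}-\frac18+nj+\frac{j(j+1)}2
=\frac{(\nu+(m+2)j)^2}{4(m+2)}-\frac{(\mathsf B+mj)^2}{4m}-\frac18 .
\]
This proves the formula of Theorem \ref{rankone} for small $t\notin\mathcal E$. The ratios $(t^2q;q)_{j^*}/(q;q)_{j^*}$ are bounded locally uniformly in $t\in\C$. So $\Theta^\Lambda_\lambda$ is entire, and the formula holds for all $t$ as an identity of meromorphic functions. \qed

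\smallskip
Corollary \ref{cor} follows by comparison with \cite[\S4]{vis2}, where $q^{-s_\Lambda(\Lambda)}c^\Lambda_\Lambda$ is given in the three cases as
\[
\frac1{(t^2q)_\infty},\qquad\frac1{(tq)_\infty(t^2q;q^2)_\infty},\qquad
\frac{(-tq)_\infty\bigl[(tq^{1/2})_\infty+(-tq^{1/2})_\infty\bigr]}{2\,(t^2q)_\infty}.
\]
The corresponding values of $s_\Lambda(\Lambda)$ are $-\frac1{24}$, $0$ and $-\frac1{48}$.

\section{The poles}\label{sec4}

In this section $\ep=0$. For an entire function $f$ on $T\times\C$, put $J(f)=\ct(f/R)$, initially for $|t|<1$. By \eqref{cform}, $\cs$ is a constant multiple of $J(A)$.

\subsection{}
Let $\mathbb D$ be a closed disc about $0$ whose boundary misses $\mathcal E$, and let $C>1$ be the constant in \eqref{kbound} for this boundary. Let $\mathcal B$ be the Banach space of series $g=\sum_{\beta\in\bar Q}g_\beta(t)e^\beta$, with $g_\beta$ continuous on $\mathbb D$ and holomorphic inside, and with norm $\sum_\beta C^{|\beta|}\sup|g_\beta|<\infty$. For finite $F$, put $J_F(g)=\sum_\beta g_\beta K^F_\beta$.

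\begin{lemma}\label{cont}
Let $F=F_n$ with $n$ large.
\begin{enumerate}
\item There is a polynomial $B(t)\neq0$ such that $g\mapsto B\,J_F(g)$ is a bounded map from $\mathcal B$ to the bounded holomorphic functions on the interior of $\mathbb D$.
\item For entire $f$, the quotient $f/R_{\Delta_+\setminus F}$ lies in $\mathcal B$ and depends continuously on $f$, and $J(f)=J_F(f/R_{\Delta_+\setminus F})$.
\end{enumerate}
Consequently $J(f)$ is meromorphic on $\C$, and its Laurent coefficients at any point are continuous in $f$ for locally uniform convergence.
\end{lemma}

\begin{proof}
Consider the polynomial ring with variables indexed by $F$, the variable $a$ having $T$-weight $\bar a$. Then $K^F_\beta$ is the Hilbert series of its $\beta$-weight space, graded by degree and by $n(\cdot)$. This space is a finitely generated module over the finitely generated subring of weight zero. So there is a product $B$ of factors $1-t^iq^j$, $i\geq1$, such that $BK_\beta^F$ is a polynomial in $t$ for every $\beta$. Now (1) follows from \eqref{kbound} and the maximum principle.

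For (2), choose $Y$, depending only on $C$, such that functions holomorphic near $\{|\operatorname{Im}x|\leq Y\}\times\mathbb D$ have Fourier coefficients $O((2C)^{-|\beta|})$. Since $C$ does not depend on $F$, we may then take $n$ so large that $R_{\Delta_+\setminus F}$ has no zero on this region. The formula for $J(f)$ holds for small $t$ by termwise integration.
\end{proof}

\subsection{}
Fix $t_*\neq0$, and let $\varrho\geq0$ be the order of vanishing of $D$ at $t_*$. For a point $x_*\in T$, define the finite multisets
\[
S^0=\{a\in\Delta_+:e^a(x_*)=1\},\qquad S^1=\{a\in\Delta_+:e^a(x_*)=t_*\}.
\]
The set $S^0$ consists of real roots. For a Laurent polynomial $f$, put
\[
H(f)=\ct\Bigl(f\prod_{a\in S^0}(1-e^{-\bar a})\prod_{a\in S^1}(1-ue^{-\bar a})^{-1}\Bigr),\qquad u=t/t_* .
\]
Translation by $x_*$ does not affect constant terms, so
\begin{equation}\label{transl}
\ct\Bigl(f\prod_{a\in S^0}(1-e^{-a})\Big/R_{S^1}\Bigr)=H\bigl(f(x_*+\,\cdot\,)\bigr).
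\end{equation}

We interpret $H$ through the loop realization \cite[Theorems 7.4, 8.3]{kac}. Modulo its center, $[\g,\g]$ is $\mathcal L=\bigoplus_jz^j\s_j$, where $\s_j$ is the $\e(j/r)$-eigenspace of $\vartheta$ and $\delta$ has $z$-degree one. Setting $z=1$ grades $\s$ by $Q/\Z r\delta$. Through the map $a\mapsto e^a(x_*)$, it also grades $\s$ by the group $\C^*/q^{r\Z}$. The piece of degree $c$ is the isomorphic image of $\bigoplus_{e^a(x_*)=c}\mathcal L_a$.

The piece of degree $1$ is the fixed algebra of a diagonalizable group of automorphisms. It is therefore the Lie algebra of a connected reductive group $G\subset\operatorname{Aut}\s$. This group has maximal torus $T$, and a Borel subgroup $G_+$ whose roots are the $\bar a$ with $a\in S^0$. Let $\p$ be the piece of degree $t_*$, and let $U\subset\p$ be the image of $\bigoplus_{a\in S^1}\mathcal L_a$. Then $\p$ is a $G$-module and $U$ is $G_+$-stable.

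\begin{lemma}\label{local}
For every Laurent polynomial $f$, the function $H(f)$ has a pole of order at most $\varrho$ at $u=1$.
\end{lemma}

\begin{proof}
We may take $f=e^\beta$ with $\beta\in\bar Q$. Let $M$ be a finite-dimensional $G_+$-module, and let $\mathfrak n$ be the Lie algebra of the unipotent radical of $G_+$. We have $H^i(G/G_+,G\times^{G_+}M)^G=H^i(\mathfrak n,M)^T$, so the Euler characteristic of these spaces is $\ct\bigl(\operatorname{ch}M\prod_{S^0}(1-e^{-\bar a})\bigr)$.

Apply this to the graded pieces of $\C[U]\otimes\C_\beta$. It shows that $H(e^\beta)$ is the alternating sum of the Hilbert series of the spaces $H^i(G\times^{G_+}U,\mathcal O_\beta)^G$, where $\mathcal O_\beta$ is the line bundle induced from $\C_\beta$. The map $G\times^{G_+}U\to\p$ is proper. So these spaces are finitely generated graded $\C[\p]^G$-modules, supported on the image $Z$ of $GU$ in $\p\git G$. It remains to prove that $\dim Z\leq\varrho$.

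Let $X\in\bigoplus_{a\in S^1}\mathcal L_a$. Then $P_i(X(z))$ involves only powers $z^j$ with $j\equiv\kappa_i\pmod r$. If $z^j$ occurs, then $j\delta$ is a sum of $d_i$ roots in $S^1$. This forces $j\geq1$ and $t_*^{d_i}q^j=1$. Hence at most $\varrho$ of the $P_i$ are not identically zero on $GU$.

If all the $P_i$ vanish at $X\in\p$, then $X$ is nilpotent. By the Jacobson-Morozov theorem, $[Y,X]=X$ for some $Y\in\s$. The same relation holds for the component of $Y$ of degree $1$, which lies in the Lie algebra of $G$. So $0\in\overline{GX}$. Thus at most $\varrho$ homogeneous functions cut the cone $Z$ down to its vertex, and $\dim Z\leq\varrho$.
\end{proof}

\subsection{}
A partition of unity now reduces $J_F$ to the functionals $H$.

\begin{lemma}\label{global}
Let $F$ be as in Lemma \ref{cont}, and let $t_*$ lie in the interior of $\mathbb D$. There is a finite set $F'$ of positive real roots such that, for all $g\in\mathcal B$, the function $J_F\bigl(g\prod_{a\in F'}(1-e^{-a})\bigr)$ has a pole of order at most $\varrho$ at $t_*$.
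\end{lemma}

\begin{proof}
By Lemma \ref{cont}(1) and linearity, we may assume that $g$ is a Laurent polynomial. For each $x_*\in T$, the Laurent polynomial $R_{F\setminus S^1(x_*)}$, taken at $t=t_*$, does not vanish at $x_*$. By the Nullstellensatz there are finitely many points $x_i$, and Laurent polynomials $f_i$ and $f$ with coefficients in $\C[t]$, such that
\[
\sum_if_i\,R_{F\setminus S^1(x_i)}=1-(t-t_*)f .
\]
Let $b\geq1$ be at least the order of $B$ at $t_*$. Multiplying by $\sum_{j<b}(t-t_*)^jf^j$ gives an identity of the form
\[
1=\sum_if_i'\,R_{F\setminus S^1(x_i)}+(t-t_*)^bf^b .
\]
Let $F'=\bigcup_iS^0(x_i)$, and insert this identity into $J_F\bigl(g\prod_{F'}(1-e^{-a})\bigr)$. The last term contributes no pole at $t_*$. In the $i$-th term the denominator reduces to $R_{F\cap S^1(x_i)}$, which divides $R_{S^1(x_i)}$. So this term is a $\C[t]$-linear combination of expressions \eqref{transl}, and Lemma \ref{local} applies.
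\end{proof}

By the Weyl-Kac formula,
\[
A=e^{-\lambda}\operatorname{ch}L(\Lambda)\prod_{a\in\Delta_+}(1-e^{-a}),
\]
and $e^{-\lambda}\operatorname{ch}L(\Lambda)$ is holomorphic on $T$ \cite[Prop.~11.10]{kac}. Hence $A/\prod_{F'}(1-e^{-a})$ is entire. Lemmas \ref{cont} and \ref{global} show that $J(A)$ has a pole of order at most $\varrho$ at $t_*$. Since $\mathbb D$ may be taken arbitrarily large, the first assertion of Theorem \ref{polethm} follows.

\subsection{}
For the converse, assume $\varrho>0$, so that $|t_*|>1$. We need two more lemmas. For any $\mu\in\Lambda+Q$, put $J_\mu=J\bigl(\sum_w\sgn(w)e^{w(\Lambda+\rho)-\mu-\rho}\bigr)$.

\begin{lemma}\label{straight}
Each $J_\mu$ is a finite $\Z[t]$-linear combination of the $J_\lambda$ with $\lambda$ dominant.
\end{lemma}

\begin{proof}
Let $\alpha$ be a simple root. Its reflection permutes $\Delta_+\setminus\{\alpha\}$. The difference $J_\mu-tJ_{\mu+\alpha}$ is obtained from $J_\mu$ by deleting the factor $1-te^{-\alpha}$ from $R$, so it changes sign when $\mu+\rho$ is reflected in $\alpha$. If $\langle\mu,\alpha^\vee\rangle=-n<0$, this says that
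\[
J_\mu+J_{\mu+(n-1)\alpha}=t\,(J_{\mu+\alpha}+J_{\mu+n\alpha}).
\]
For $n=1$ this reads $J_\mu=tJ_{\mu+\alpha}$. In every case $J_\mu$ is expressed through weights $\mu'>\mu$ with $|\mu'|^2\leq|\mu|^2$. As the level is positive, there are only finitely many such weights, so the process terminates.
\end{proof}

\begin{lemma}\label{slice}
The point $x_*$ can be chosen so that $U=\p$ and $\dim\p\git G\geq\varrho$.
\end{lemma}

\begin{proof}
Let $(X_+,X_0,X_-)$ be a principal $\mathfrak{sl}_2$-triple of $\s_0$, where $X_+$ is a sum of simple root vectors. It is also principal in $\s$. By Kostant's theorem \cite{kost}, the $P_i$ map $X_++\ker(\operatorname{ad}X_-)$ isomorphically onto $\C^{l'}$. This map is compatible with $\vartheta$ and with the gradings. So $\ker(\operatorname{ad}X_-)$ has a basis $Y_i\in\s_{\kappa_i}$ with $[X_0,Y_i]=2(1-d_i)Y_i$.

Choose $x_*$ with $e^\alpha(x_*)=t_*$ for every simple root $\alpha$ of $\s_0$. Then $X_+\in\p$. For $j\equiv\kappa_i\pmod r$, the element $z^jY_i$ lies in a sum of root spaces with $e^a(x_*)=t_*^{1-d_i}q^{-j}$. So $Y_i\in\p$ for the $\varrho$ indices $i$ that contribute to the zero of $D$ at $t_*$. Thus $\p$ contains a $\varrho$-dimensional affine subspace on which invariants separate points, and $\dim\p\git G\geq\varrho$.

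The linear form $a\mapsto\log|e^a(x_*)|$ is positive on $\delta$, so it is $W$-conjugate to one that is nonnegative on $\Delta_+$. Replace $x_*$ by the corresponding conjugate. This changes $(G,\p)$ only by an automorphism of $\s$. Now $e^a(x_*)=t_*$ forces $a\in\Delta_+$, because $|t_*|>1$. Hence $U=\p$.
\end{proof}

\subsection{}
Fix $x_*$ as in Lemma \ref{slice}, and let $\Phi(f)$ be the coefficient of $(1-u)^{-\varrho}$ in the Laurent expansion of $H(f)$ at $u=1$.

We first check that $\Phi$ extends to a distribution on the compact torus $T_c=V/\bar Q^*$. The coefficient of $u^j$ in $\ct\bigl(e^\beta\prod_{S^1}(1-ue^{-\bar a})^{-1}\bigr)$ is a vector partition function of $(\beta,j)$. It is therefore a quasi-polynomial on each of finitely many polyhedral regions \cite{bv}. For fixed $\beta$, the principal part at $u=1$ depends only on the quasi-polynomial that applies for large $j$. So $\Phi(e^\beta)$ grows at most polynomially in $\beta$, as required.

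Next we show that the identity of $T_c$ lies in the support of $\Phi$. Since $U=\p$, Weyl's integration formula shows that for an irreducible $G$-module $M$, the series $H(\operatorname{ch}M)$ is the Hilbert series of $(M\otimes\C[\p])^G$. With Lemma \ref{local} this gives $\Phi(\operatorname{ch}M)\geq0$, and Lemma \ref{slice} gives $\Phi(1)>0$.

Let $\psi\geq0$ be a nonzero smooth class function on the compact form of $G$, invariant under inversion and supported in a small neighborhood of the identity. The expansion of $\psi*\psi$ in irreducible characters converges in $C^\infty$. Its coefficients are nonnegative, and that of the trivial character is positive. Hence $\Phi(\psi*\psi)>0$, which proves the claim about the support.

Finally, only finitely many roots satisfy $|e^a(x_*)|=1$. So there is a prime $p$ such that no $e^a(x_*)$ is a primitive $p$-th root of unity. Take $\Lambda=(p-1)\rho$. By the denominator identity,
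\[
\sum_w\sgn(w)e^{w(\Lambda+\rho)-\Lambda-\rho}=\prod_{a\in\Delta_+}(1-e^{-pa})=f_0\prod_{a\in S^0}(1-e^{-a}),
\]
where $f_0$ is entire and $f_0(x_*)\neq0$.

Suppose that for this $\Lambda$ every $\cs$ has a pole of order less than $\varrho$ at $t_*$. By Lemma \ref{straight}, the same is true of $J\bigl(gf_0\prod_{S^0}(1-e^{-a})\bigr)$ for all Laurent polynomials $g$. By Lemma \ref{cont}, it is then true for all entire functions $g$ on $T\times\C$. Take $g=g'R_{\Delta_+\setminus S^1}$, with $g'$ a Laurent polynomial. By \eqref{transl} and continuity, $\Phi$ vanishes on $(g'f_0)(x_*+\cdot)$ for every $g'$. So the distribution $f_0(x_*+\cdot)\,\Phi$ is zero. Since $f_0(x_*)\neq0$, it follows that $\Phi$ vanishes near the identity, a contradiction. This completes the proof of Theorem \ref{polethm}. \qed

\begin{thebibliography}{99}
\bibitem{barv} A. Barvinok, \emph{A course in convexity}, Grad. Stud. Math. 54, Amer. Math. Soc., 2002.
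\bibitem{bv} M. Brion and M. Vergne, \emph{Residue formulae, vector partition functions and lattice points in rational polytopes}, J. Amer. Math. Soc. 10 (1997), 797--833.
\bibitem{cher} I. Cherednik, \emph{Difference Macdonald-Mehta conjecture}, Internat. Math. Res. Notices (1997), 449--467.
\bibitem{fgt} S. Fishel, I. Grojnowski and C. Teleman, \emph{The strong Macdonald conjecture and Hodge theory on the loop Grassmannian}, Ann. of Math. 168 (2008), 175--220.
\bibitem{hess} W. Hesselink, \emph{Characters of the nullcone}, Math. Ann. 252 (1980), 179--182.
\bibitem{kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge Univ. Press, 1990.
\bibitem{kp} V. G. Kac and D. H. Peterson, \emph{Infinite-dimensional Lie algebras, theta functions and modular forms}, Adv. Math. 53 (1984), 125--264.
\bibitem{kempf} G. Kempf, \emph{On the collapsing of homogeneous bundles}, Invent. Math. 37 (1976), 229--239.
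\bibitem{kost} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963), 327--404.
\bibitem{mps} E. T. Mortenson, O. Postnova and D. Solovyev, \emph{On string functions and double-sum formulas}, arXiv:2107.06225.
\bibitem{pan} D. Panyushev, \emph{On invariant theory of $\theta$-groups}, J. Algebra 283 (2005), 655--670.
\bibitem{sv} S. S. Sharma and S. Viswanath, \emph{The $t$-analogs of string functions for $A_1^{(1)}$ and Hecke indefinite modular forms}, arXiv:1302.6200.
\bibitem{sv2} S. S. Sharma and S. Viswanath, \emph{The $t$-analog of the level one string function for twisted affine Kac-Moody algebras}, C. R. Math. 350 (2012), 133--136.
\bibitem{szv} A. Szenes and M. Vergne, \emph{Residue formulae for vector partitions and Euler-MacLaurin sums}, Adv. in Appl. Math. 30 (2003), 295--342.
\bibitem{vin} E. B. Vinberg, \emph{The Weyl group of a graded Lie algebra}, Math. USSR-Izv. 10 (1976), 463--495.
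\bibitem{vis1} S. Viswanath, \emph{Kostka-Foulkes polynomials for symmetrizable Kac-Moody algebras}, arXiv:math/0610246.
\bibitem{vis2} S. Viswanath, \emph{Affine Hall-Littlewood functions for $A_1^{(1)}$ and some constant term identities of Cherednik-Macdonald-Mehta type}, arXiv:0905.4533.
\end{thebibliography}

\end{document}
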